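\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbb I}
\newcommand{\MC}{\mathcal C}
\newcommand{\MH}{\mathcal H}
\newcommand{\MI}{\mathcal I}
\newcommand{\ML}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\MO}{\mathcal O}
\newcommand{\MU}{\mathcal U}
\newcommand{\MV}{\mathcal V}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\conv}{\overline{\mathrm{co}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

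\title[A Short Proof of the Kang--Ramanan Equivalence]{On the Kang--Ramanan Equivalence for Reflected Diffusions in Piecewise Smooth Domains: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A reflected diffusion can be specified by a stochastic differential equation with reflection or by a submartingale problem. Kang and Ramanan proved that, in piecewise $\MC^2$ domains satisfying a generalized completely-$\mathcal S$ condition, one formulation is well posed exactly when the other is. We give a short, self-contained proof of their theorem under the same hypotheses. An explicit formula produces test functions whose Hessian at a given point, even a corner, is arbitrary. Substituting these into It\^o's formula yields one pointwise inequality, which determines both the covariation of the process and the direction of reflection.
\end{abstract}

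\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

Consider a diffusion with drift $b$ and dispersion $\sigma$ that is kept in the closure of a domain $G\subseteq\R^J$ by being pushed, at each boundary point $x$, in a direction from a cone $d(x)$. One can describe it by a stochastic differential equation with reflection (SDER), in which the pushing term appears explicitly. One can also follow Stroock and Varadhan \cite{SV71} and ask only that certain functionals of the path be submartingales. It\^o's formula leads from the first description to the second. The converse is harder, because the pushing term has to be recovered from a family of inequalities.

For smooth domains the theory is classical \cite{SV71,ElK75}. For piecewise smooth domains with oblique reflection, the equivalence of the two descriptions is a theorem of Kang and Ramanan \cite{KR}, and theirs is the only proof in this generality of which we are aware. Costantini and Kurtz \cite{CK19} later identified weak solutions of the SDER with natural solutions of a constrained martingale problem. In that problem the boundary process is part of the solution, so it does not have to be recovered.

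The proof in \cite{KR} treats the interior and the boundary separately. It imports from \cite{KR14} the fact that the process spends no time on the boundary, and builds a Brownian motion from the pieces of the path inside $G$. Test functions are obtained from mollified distances to cones. A random measure, constructed with the Hahn--Banach and Riesz theorems, and a family of exponential martingales show that no quadratic variation accumulates on the boundary. The local conclusions are then joined by conditioning, a covering lemma and an essential supremum of stopping times.

We replace these steps by two observations.
\begin{enumerate}
\item[1.] Near a boundary point $y$, a suitable nonnegative combination of the functions defining the faces, plus $|x-y|^2$, has a strict minimum over $\bar G$ at $y$ and increases in every direction of reflection. Cutting off along its level sets gives all the test functions we need (Lemma \ref{lem-test}).
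\item[2.] The boundary condition restricts the gradient of a test function but leaves its Hessian free. Once the submartingale property is written as an inequality between Radon--Nikod\'ym densities along a fixed path, the coefficient of the Hessian must therefore vanish. This identifies the covariation. What is left of the inequality identifies the direction of reflection (Proposition \ref{prop-key}).
\end{enumerate}
Interior points, faces and corners are handled by the same argument. That the process spends no time on the boundary is now a consequence and not an input, and the Brownian motion is given by the formula used for unconstrained diffusions.

Several elementary ingredients come from earlier work, and we reprove each of them. From \cite[Lemmas 7.3 and 7.5]{KR} we take the product form of the cutoff, the addition of a large multiple of one test function to correct a boundary condition, and the nondecreasing processes $R^f$. Lemma \ref{lem-path} is essentially due to Ramanan \cite[Theorems 1.3 and 2.9]{Ram06}. Adding $|x-y|^2$ to make an extremum strict is routine for viscosity solutions \cite{CIL92}. The use of the occupation times formula is familiar for semimartingale reflected Brownian motions (cf.\ \cite{TW93}), and the measurability argument in Section \ref{sec-thm1} is the usual one for martingale problems (cf.\ \cite[Theorem 4.4.6]{EK86}). Local test functions are also used to detect a direction of reflection in \cite{ACNR25}, for a different problem.

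\subsection{Outline of the Paper}

Section \ref{sec-defs} gives the definitions and Section \ref{sec-main} states the results. The two implications are proved in Sections \ref{sec-thm2} and \ref{sec-thm3}, and the main theorem is deduced in Section \ref{sec-thm1}. Appendix \ref{app} extends the two implications to the case where the completely-$\mathcal S$ condition fails on part of the boundary. The main theorem does not depend on the appendix.

\subsection{Common Notation}

The open ball with center $y$ and radius $r$ is $B_r(y)$, the closed convex hull is $\conv$, and $D^2f$ is the Hessian of $f$. ``Finite variation'' refers to bounded time intervals, and $|\eta|(t)$ is the total variation of a vector- or matrix-valued path $\eta$ up to time $t$. The covariation matrix of a continuous semimartingale $M$ is $[M]$. The space $\MC$ of continuous paths $[0,\infty)\to\R^J$ carries its Borel $\sigma$-algebra $\MM$ and the coordinate filtration $\{\MM_t\}$.

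Besides basic stochastic calculus and the differentiation theorem for measures on the line, we use three textbook facts.
\begin{enumerate}
\item[(F1)] Under the usual conditions, a continuous submartingale that is uniformly bounded on each bounded time interval is the sum of a continuous martingale and a continuous, adapted, nondecreasing process \cite[Theorems 1.4.10 and 1.4.14]{KS91}.
\item[(F2)] A real continuous semimartingale $\xi$ satisfies $\int_0^\infty\ind_{\{\xi(u)=0\}}\,d[\xi](u)=0$ almost surely, by the occupation times formula \cite[Corollary VI.1.6]{RY99}.
\item[(F3)] A map between Polish spaces whose graph is Borel is Borel measurable \cite[Theorem 14.12]{Kec95}.
\end{enumerate}

\section{Two Descriptions of Reflected Diffusions}\label{sec-defs}

The setting is that of \cite{KR}. The set $G\subseteq\R^J$ is nonempty, open and connected. Each $x\in\bar G$ is assigned a closed convex cone $d(x)\ni 0$, with $d(x)=\{0\}$ for $x\in G$, and the graph of $d(\cdot)$ is closed. The coefficients $b:\R^J\to\R^J$ and $\sigma:\R^J\to\R^{J\times N}$ are Borel and locally bounded, and $a\doteq\sigma\sigma^T$ is uniformly elliptic on $\bar G$. We write
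\[
\ML f\doteq\lan b,\nabla f\ran+\tfrac12\tr(aD^2f).
\]
For $x\in\bar G$, let
\[
d^+(x)\doteq\{p\in\R^J:\ \lan p,v\ran>0\text{ for all }v\in d(x)\setminus\{0\}\},
\]
so that $d^+(x)=\R^J$ for $x\in G$. With $n(x)$ the set of inward normals at $x$, put
\[
\MU\doteq\{x\in\partial G:\ n(x)\cap d^+(x)\ne\emptyset\},\qquad \MV\doteq\partial G\setminus\MU .
\]
Thus $d^+(x)\neq\emptyset$ for every $x\in\bar G\setminus\MV$. The generalized completely-$\mathcal S$ condition is $\MV=\emptyset$.

\subsection{Stochastic Differential Equations with Reflection}

\begin{defn}[\textbf{Weak Solution}]\label{def-sder}
A weak solution of the SDER starting from $z\in\bar G$ consists of a filtered probability space, an $N$-dimensional Brownian motion $W$ for its filtration, and continuous adapted processes $Z$ and $Y$ such that, almost surely:
\begin{enumerate}
\item[1.] $Y(0)=0$ and, for all $t\ge0$,
\[
Z(t)=z+\int_0^tb(Z(u))\,du+\int_0^t\sigma(Z(u))\,dW(u)+Y(t)\in\bar G;
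\]
\item[2.] for all $0\le s<t$,
\begin{equation}\label{hull}
Y(t)-Y(s)\in\conv\Big[\bigcup_{u\in[s,t]}d(Z(u))\Big];
\end{equation}
\item[3.] the set $\{t:Z(t)\in\partial G\}$ is Lebesgue null.
\end{enumerate}
The SDER is \emph{well posed} if, for every $z\in\bar G$, a weak solution exists and all weak solutions give $Z$ the same law.
\end{defn}

Properties 1 and 2 say that $(Z,Y)$ solves the extended Skorokhod problem of \cite{Ram06}. In \cite{KR} the solutions for different $z$ share one filtered space, with only the probability measure depending on $z$. This can always be arranged by taking the disjoint union of the individual spaces.

\subsection{The Submartingale Problem}

Let $\MH$ be the convex cone of functions $f\in\MC^2_c(\R^J)\oplus\R$ that are constant near each point of $\MV$ and satisfy
\[
\lan\nabla f(x),v\ran\ge0,\qquad x\in\partial G,\ v\in d(x).
\]
Only the restriction of $f$ to $\bar G$ plays a role, and the proofs are the same whether ``near'' is understood in $\bar G$ or in $\R^J$. For a continuous process $Z$ and $f\in\MH$, set
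\[
S^f(t)\doteq f(Z(t))-f(Z(0))-\int_0^t\ML f(Z(u))\,du .
\]
This process is continuous and uniformly bounded on each bounded time interval.

\begin{defn}[\textbf{Submartingale Problem}]\label{def-smp}
Let $Z$ be the coordinate process on $\MC$. A probability measure $\Q$ on $(\MC,\MM)$ solves the submartingale problem starting from $z\in\bar G$ if, under $\Q$:
\begin{enumerate}
\item[1.] $Z(0)=z$ almost surely;
\item[2.] almost surely, $Z(t)\in\bar G$ for all $t$;
\item[3.] $S^f$ is an $\{\MM_t\}$-submartingale for each $f\in\MH$;
\item[4.] almost surely, $\{t:Z(t)\in\MV\}$ is Lebesgue null.
\end{enumerate}
The problem is \emph{well posed} if there is exactly one family $\{\Q_z,z\in\bar G\}$ such that $\Q_z$ is a solution starting from $z$ and $z\mapsto\Q_z(F)$ is Borel for every $F\in\MM$.
\end{defn}

\begin{remark}\label{rem-H0}
For $m\in\N$, the map $f\mapsto(f,\nabla f,D^2f)$ identifies $\{f\in\MH:\supp f\subseteq\bar B_m(0)\}$ with a subset of a separable space, namely the continuous vector-valued functions on $\bar B_m(0)$ with the uniform norm. Choose a countable dense subset of each of these sets, and let $\MH_0\subseteq\MH$ be their union. Up to an additive constant, each $f\in\MH$ is then the limit, uniformly with its first two derivatives, of a sequence in $\MH_0$ supported in a fixed ball.
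\end{remark}

\subsection{Domains with Piecewise Smooth Boundary}

\begin{defn}[\textbf{Piecewise $\MC^2$ with Continuous Reflection}]\label{def-dom}
We give this name to a pair $(G,d(\cdot))$ of the following form.
\begin{enumerate}
\item[1.] $G=\bigcap_{i\in\MI}G^i$ for finitely many domains $G^i$. For $y\in\partial G$, let $\MI(y)\doteq\{i:y\in\partial G^i\}$. There are an open neighborhood $\MO_y$ of $y$ and functions $\varphi^i_y\in\MC^2(\R^J)$, $i\in\MI(y)$, such that, within $\MO_y$,
\[
G^i=\{\varphi^i_y>0\},\qquad\partial G^i=\{\varphi^i_y=0\},\qquad\nabla\varphi^i_y\ne0 .
\]
The set $n(y)$ consists of the nonnegative combinations of the vectors $\nabla\varphi^i_y(y)$, $i\in\MI(y)$.
\item[2.] For $y\in\partial G$, the cone $d(y)$ consists of the nonnegative combinations of the vectors $d^i(y)$, $i\in\MI(y)$, where $d^i$ is a continuous unit vector field on $\partial G^i$ having positive inner product with the inward normal to $G^i$.
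\end{enumerate}
\end{defn}

\section{Main Results}\label{sec-main}

The standing assumptions at the start of Section \ref{sec-defs} remain in force. Our aim is the following result, which is Theorem 1 of \cite{KR}.

\begin{theorem}\label{thm1}
Let $(G,d(\cdot))$ be piecewise $\MC^2$ with continuous reflection, and let $\MV=\emptyset$. Then well-posedness of the SDER is equivalent to well-posedness of the submartingale problem.
\end{theorem}

It rests on two statements about individual solutions, which correspond to Theorems 2 and 3 of \cite{KR}.

\begin{theorem}\label{thm2}
For any weak solution of the SDER starting from $z$, the law of $Z$ solves the submartingale problem starting from $z$.
\end{theorem}

\begin{theorem}\label{thm3}
Let $(G,d(\cdot))$ be piecewise $\MC^2$ with continuous reflection, and let $\Q$ solve the submartingale problem starting from $z$. Let $Z$ be the coordinate process and $\tau\doteq\inf\{t\ge0:Z(t)\in\bar\MV\}$. On an extension of the filtered probability space there are a Brownian motion $W$ and a continuous adapted process $Y$ for which properties 1--3 of Definition \ref{def-sder} hold up to and including time $\tau$. In particular, if $\MV=\emptyset$, then $\Q$ is the law of $Z$ in a weak solution of the SDER starting from $z$.
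\end{theorem}

\begin{remark}
Theorem \ref{thm2} does not need the hypothesis, made in \cite{KR}, that $\MV$ be a finite union of closed connected sets. In Theorem \ref{thm3}, if $N=J$, the proof gives $W(\cdot\wedge\tau)$ on the augmented canonical space itself.

The set $\MV$ is treated as closed in \cite{KR}, and then $\tau$ is the stopping time used there. We write $\bar\MV$ because closedness can fail. In the octant, with $d^1,d^2,d^3$ proportional to $(1,-1,1)$, $(-1,1,1)$, $(0,0,1)$, the points $(0,0,t)$ lie in $\MV$ for $t>0$, but the origin lies in $\MU$.
\end{remark}

\section{Proof of Theorem \ref{thm2}}\label{sec-thm2}

The two deterministic lemmas of this section serve both implications.

\begin{lemma}\label{lem-cone}
Let $y\in\bar G$ with $d^+(y)\ne\emptyset$.
\begin{enumerate}
\item[(a)] If $g\in\MC^1(\R^J)$ and $\nabla g(y)\in d^+(y)$, there is $\alpha>0$ such that $\lan\nabla g(x),v\ran\ge\alpha|v|$ for all $x\in\bar G$ near $y$ and all $v\in d(x)$.
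\item[(b)] If $\lan p,v\ran\ge0$ for all $p\in d^+(y)$, then $v\in d(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, there are $x_k\to y$ and unit vectors $v_k\in d(x_k)$ with $\lan\nabla g(x_k),v_k\ran<1/k$. As the graph of $d(\cdot)$ is closed, a limit point $v$ of $(v_k)$ is a unit vector in $d(y)$ with $\lan\nabla g(y),v\ran\le0$. This is a contradiction.

For (b), suppose $v\notin d(y)$. By separation there is $q$ with $\lan q,\cdot\ran\ge0$ on $d(y)$ and $\lan q,v\ran<0$. Take $p_0\in d^+(y)$. For small $\ve>0$, the vector $p=q+\ve p_0$ lies in $d^+(y)$ and satisfies $\lan p,v\ran<0$.
\end{proof}

\begin{lemma}\label{lem-path}
Let $Z$ and $Y$ be continuous paths on a compact interval, with $Z(t)\in\bar G$ and $d^+(Z(t))\neq\emptyset$ for all $t$. Then \eqref{hull} holds on this interval if and only if $Y$ has finite variation and $\gamma\doteq dY/d|Y|$ satisfies $\gamma(t)\in d(Z(t))$ for $d|Y|$-almost every $t$.
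\end{lemma}

\begin{proof}
The ``if'' part holds because the right side of \eqref{hull} is a closed convex cone and $Y(t)-Y(s)=\int_s^t\gamma\,d|Y|$.

Conversely, assume \eqref{hull}, and fix $t$ and $p\in d^+(Z(t))$. By Lemma \ref{lem-cone}(a) with $g=\lan p,\cdot\ran$, the closed convex cone $\{v:\lan p,v\ran\ge\alpha|v|\}$ contains $d(Z(u))$ for all $u$ near $t$. Hence
\begin{equation}\label{incr}
\lan p,Y(s')-Y(s)\ran\ge\alpha|Y(s')-Y(s)|\qquad\text{for all $s<s'$ near $t$.}
\end{equation}
Summing over partitions shows that $Y$ has finite variation near $t$, and so, by compactness, on the whole interval. For $d|Y|$-almost every $t$, the differentiation theorem gives
\[
\gamma(t)=\lim_{\ve\downarrow0}\frac{Y(t+\ve)-Y(t-\ve)}{|Y|(t+\ve)-|Y|(t-\ve)} .
\]
At such a $t$, \eqref{incr} yields $\lan p,\gamma(t)\ran\ge0$ for every $p\in d^+(Z(t))$. Now apply Lemma \ref{lem-cone}(b).
\end{proof}

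\begin{proof}[Proof of Theorem \ref{thm2} when $\MV=\emptyset$]
Only property 3 of Definition \ref{def-smp} needs proof. By Lemma \ref{lem-path}, $Y$ has finite variation. For $f\in\MH$, It\^o's formula gives
\begin{equation}\label{ito1}
dS^f=\lan\nabla f(Z),\sigma(Z)\,dW\ran+\lan\nabla f(Z),\gamma\ran\,d|Y| .
\end{equation}
The first term defines a martingale, since $\sigma^T\nabla f$ is bounded. The second is a nonnegative measure, since $\gamma\in d(Z)$ almost everywhere for $d|Y|$. So $S^f$ is a submartingale. It remains one in the natural filtration of $Z$, to which it is adapted.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec-thm3}

In this section $(G,d(\cdot))$, $\Q$ and $Z$ are as in Theorem \ref{thm3}. We pass to the usual augmentation of $\{\MM_t\}$. Each $S^f$, $f\in\MH$, remains a submartingale, because it is continuous and bounded on bounded intervals. By (F1), $f(Z)$ is a continuous semimartingale for every $f\in\MH$.

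\subsection{Construction of Test Functions}

\begin{lemma}\label{lem-test}
Let $y\in\bar G\setminus\bar\MV$, and let $g\in\MC^2(\R^J)$ satisfy $\nabla g(y)\in d^+(y)$. Then some $f\in\MH$ coincides with $g$ on a neighborhood of $y$.
\end{lemma}

\begin{proof}
If $y\in\partial G$, then $y\in\MU$, so there are $s_i\ge0$ with $\sum_{i\in\MI(y)}s_i\nabla\varphi^i_y(y)\in d^+(y)$. Define
\[
\psi(x)\doteq|x-y|^2+\sum_{i\in\MI(y)}s_i\varphi^i_y(x),
\]
omitting the sum if $y\in G$. In both cases $\psi(y)=0$ and $\nabla\psi(y)\in d^+(y)$. Each $\varphi^i_y$ is nonnegative on $\bar G\cap\MO_y$. By this and Lemma \ref{lem-cone}(a), there is $r>0$ such that $B_{2r}(y)\cap\MV=\emptyset$ and, for all $x\in\bar G\cap B_{2r}(y)$ and $v\in d(x)$,
\begin{equation}\label{psi}
\psi(x)\ge|x-y|^2,\qquad\lan\nabla\psi(x),v\ran\ge0,\qquad\lan\nabla g(x),v\ran\ge0 .
\end{equation}
Let $\chi:\R\to[0,1]$ be smooth and nonincreasing, equal to $1$ on $(-\infty,r^2/4]$ and to $0$ on $[r^2/2,\infty)$. Let $\zeta\in\MC_c^\infty(B_{2r}(y))$ equal $1$ on $B_r(y)$. With $c\doteq\sup_{B_r(y)}g$, set
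\[
f\doteq c-(c-g)\,\chi(\psi)\,\zeta\ \in\ \MC^2_c(\R^J)\oplus\R .
\]
Then $f=g$ near $y$.

To check that $f\in\MH$, take $x\in\bar G$. If $|x-y|\ge r$, then either $x\notin B_{2r}(y)$ or $\psi(x)\ge r^2$, and in both cases $f=c$ near $x$. This covers all points of $\MV$. If $|x-y|<r$, then at $x$
\[
\nabla f=\chi(\psi)\,\nabla g+(c-g)\,|\chi'(\psi)|\,\nabla\psi .
\]
Both coefficients are nonnegative, so \eqref{psi} gives $\lan\nabla f(x),v\ran\ge0$ for $v\in d(x)$.
\end{proof}

\subsection{The Semimartingale Property}

\begin{lemma}\label{lem-semi}
If $f\in\MC^2_c(\R^J)$ and $\supp f\cap\bar\MV=\emptyset$, then $f(Z)$ is a semimartingale. In particular, if $\MV=\emptyset$, then $Z$ is a semimartingale.
\end{lemma}

\begin{proof}
Let $K\doteq\bar G\cap\supp f$. For $y\in K$, Lemma \ref{lem-test} applied to a linear function gives $h_y\in\MH$ with $\nabla h_y(y)\in d^+(y)$. By Lemma \ref{lem-cone}(a) and the compactness of $K$, a large multiple $h\in\MH$ of a finite sum of the $h_y$ satisfies
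\[
\lan\nabla h(x),v\ran\ge|v|\sup|\nabla f|,\qquad x\in K,\ v\in d(x).
\]
Then $f+h\in\MH$, so $f(Z)=(f+h)(Z)-h(Z)$ is a semimartingale.

If $\MV=\emptyset$, we may let $f$ agree with any coordinate function on any ball. Thus $Z$ stopped on leaving a ball is a semimartingale, and hence so is $Z$.
\end{proof}

\subsection{Identification of the Covariation and the Reflection Term}

For the rest of this section, $\MV=\emptyset$. By Lemma \ref{lem-semi} we can write
\begin{equation}\label{decomp}
Z(t)=z+\int_0^tb(Z(u))\,du+M(t)+Y(t),
\end{equation}
where $M$ is a continuous local martingale, $Y$ is continuous, adapted and of finite variation, and $M(0)=Y(0)=0$.

\begin{proposition}\label{prop-key}
Almost surely, $[M](t)=\int_0^ta(Z(u))\,du$ for all $t$, and $(Z,Y)$ satisfies \eqref{hull}.
\end{proposition}

\begin{proof}
Let $A(t)\doteq[M](t)-\int_0^ta(Z(u))\,du$. This is a continuous process of finite variation with values in the symmetric matrices. For $f\in\MH$, It\^o's formula gives $S^f(t)=\int_0^t\lan\nabla f(Z),dM\ran+R^f(t)$, where
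\[
R^f(t)\doteq\int_0^t\lan\nabla f(Z),dY\ran+\frac12\int_0^t\tr\big(D^2f(Z)\,dA\big).
\]
By (F1) and the uniqueness of the decomposition of a continuous semimartingale, $R^f$ is almost surely nondecreasing.

Fix a sample point at which $Z$ stays in $\bar G$ and $R^f$ is nondecreasing for every $f$ in the countable set $\MH_0$. The rest of the argument is deterministic. Let $\lambda$ be the measure $d|Y|+d|A|$ on $[0,\infty)$, and write $dY=\gamma\,d\lambda$ and $dA=\Gamma\,d\lambda$, with $\Gamma$ symmetric. The density of $dR^f$ with respect to $\lambda$ is almost everywhere nonnegative. So, for all $t$ outside a single $\lambda$-null set,
\begin{equation}\label{pointwise}
\lan\nabla f(Z(t)),\gamma(t)\ran+\tfrac12\tr\big(D^2f(Z(t))\,\Gamma(t)\big)\ge0
\end{equation}
for every $f\in\MH_0$, and hence, by Remark \ref{rem-H0}, for every $f\in\MH$.

Fix such a $t$ and put $y\doteq Z(t)$. For $p\in d^+(y)$ and $c\ge0$, the polynomial
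\[
g(x)\doteq\lan p,x\ran-c\,\lan x-y,\Gamma(t)(x-y)\ran
\]
has $\nabla g(y)=p$ and $D^2g=-2c\,\Gamma(t)$. By Lemma \ref{lem-test} it agrees near $y$ with a member of $\MH$. Therefore \eqref{pointwise} gives
\[
\lan p,\gamma(t)\ran\ \ge\ c\,\tr\big(\Gamma(t)^2\big)\qquad\text{for all }p\in d^+(y),\ c\ge0 .
\]
Since $d^+(y)\neq\emptyset$, letting $c\to\infty$ shows that $\Gamma(t)=0$. Taking $c=0$ and using Lemma \ref{lem-cone}(b) shows that $\gamma(t)\in d(Z(t))$. Thus $A\equiv0$ and $\lambda=d|Y|$, and \eqref{hull} follows from Lemma \ref{lem-path}.
\end{proof}

\subsection{The Boundary Property and the Brownian Motion}

\begin{lemma}\label{lem-bdry}
Almost surely, $\{t:Z(t)\in\partial G\}$ is Lebesgue null.
\end{lemma}

\begin{proof}
Let $y\in\partial G$, $i\in\MI(y)$ and $\varphi\doteq\varphi^i_y$. Apply (F2) to $\xi=\varphi(Z)$. By Proposition \ref{prop-key}, almost surely,
\[
\int_0^\infty\ind_{\{\varphi(Z(u))=0\}}\,\lan\nabla\varphi,a\nabla\varphi\ran(Z(u))\,du=0 .
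\]
On $\MO_y\cap\partial G^i\cap\bar G$ we have $\varphi=0$ and $\lan\nabla\varphi,a\nabla\varphi\ran>0$, so $Z$ spends zero time in this set. By the Lindel\"of property of each $\partial G\cap\partial G^i$, countably many such sets cover $\partial G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} when $\MV=\emptyset$]
In view of \eqref{decomp}, Proposition \ref{prop-key} and Lemma \ref{lem-bdry}, it remains to write $M=\int\sigma(Z)\,dW$, which we do in the classical way. Adjoin an independent $N$-dimensional Brownian motion $B$. On $\bar G$, the matrix $\Pi\doteq\sigma^Ta^{-1}\sigma$ is an orthogonal projection with $\sigma\Pi=\sigma$. Define
\begin{equation}\label{W}
W(t)\doteq\int_0^t(\sigma^Ta^{-1})(Z(u))\,dM(u)+\int_0^t\big(I_N-\Pi(Z(u))\big)\,dB(u).
\end{equation}
Then $d[W]=\Pi(Z)\,dt+(I_N-\Pi(Z))\,dt=I_N\,dt$, so $W$ is a Brownian motion by L\'evy's theorem. Moreover, $\sigma(Z)\,dW=dM$. If $N=J$, then $\Pi=I_N$ and $B$ is not needed.
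\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec-thm1}

Let $\Sigma_z$ be the set of solutions of the submartingale problem starting from $z$. By Theorems \ref{thm2} and \ref{thm3} with $\MV=\emptyset$, it is also the set of laws of $Z$ in weak solutions starting from $z$. So the SDER is well posed if and only if every $\Sigma_z$ is a singleton.

If the submartingale problem is well posed, then every $\Sigma_z$ is a singleton, because changing a Borel family at one point $z$ gives another Borel family.

Conversely, suppose $\Sigma_z=\{\Q_z\}$ for every $z$. Only the measurability of $z\mapsto\Q_z$ has to be checked. Given property 2 of Definition \ref{def-smp}, property 3 is equivalent to the countably many inequalities
\[
\E^{\Q}\big[(S^f(t)-S^f(s))\,\ind_F\big]\ge0,
\]
where $f\in\MH_0$, $s<t$ are nonnegative rationals, and $F$ belongs to a countable algebra generating $\MM_s$. This follows from the monotone class theorem, Remark \ref{rem-H0} and bounded convergence. Each left side is a Borel function of $\Q$ on the Polish space of probability measures on $\MC$. Properties 1 and 2 define a closed set of pairs $(z,\Q)$, and property 4 is vacuous. Hence $\{(z,\Q):\Q\in\Sigma_z\}$, which is the graph of $z\mapsto\Q_z$, is Borel. By (F3) this map is Borel, and so is $z\mapsto\Q_z(F)$ for each $F\in\MM$. \qed

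\appendix

\section{Localization when $\MV\neq\emptyset$}\label{app}

\begin{proof}[Proof of Theorem \ref{thm2} in general]
Properties 1, 2 and 4 of Definition \ref{def-smp} are immediate. For property 3 we split the time axis, as in \cite[Section 4]{KR}. Given $f\in\MH$, let $K$ be the set of points of $\bar G$ that have no neighborhood in $\bar G$ on which $f$ is constant. Then $K$ is compact and disjoint from $\MV$, and $\nabla f$ and $D^2f$ vanish on $\bar G\setminus K$. By Lemma \ref{lem-cone}(a), the set $\{x:d^+(x)\ne\emptyset\}$ is open in $\bar G$. So, for some $\ve>0$, it contains every $x\in\bar G$ with $\dist(x,K)\le\ve$. Set $\iota_0\doteq0$ and
\[
\varrho_k\doteq\inf\{t\ge\iota_{k-1}:Z(t)\in K\},\qquad
\iota_k\doteq\inf\{t\ge\varrho_k:\dist(Z(t),K)\ge\ve\}.
\]
These stopping times tend to infinity, by the continuity of $Z$.

Consider the continuous process $S^f-\int_0^\cdot\lan\nabla f(Z),\sigma(Z)\,dW\ran$. It is constant on $[\iota_{k-1},\varrho_k)$, where $Z$ avoids $K$. On $\{\varrho_k<\infty\}$, Lemma \ref{lem-path} applies to compact subintervals of $[\varrho_k,\iota_k]$. It\^o's formula for $Z((\varrho_k+\cdot)\wedge\iota_k)$ then gives \eqref{ito1} between $\varrho_k$ and $\iota_k$, so the process is nondecreasing there. It is therefore nondecreasing on $[0,\infty)$, and we conclude as in Section \ref{sec-thm2}.
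\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} in general]
We may assume $z\notin\bar\MV$, since otherwise $\tau=0$. The stopping times
\[
\theta_m\doteq\inf\{t\ge0:\ |Z(t)|\ge m\text{ or }\dist(Z(t),\MV)\le1/m\}
\]
increase to $\tau$. The process $Z(\cdot\wedge\theta_m)$ stays in a compact set disjoint from $\bar\MV$, so it is a semimartingale by Lemma \ref{lem-semi}. As in \eqref{decomp}, write
\[
Z(t\wedge\theta_m)=z+\int_0^{t\wedge\theta_m}b(Z(u))\,du+M^m(t)+Y^m(t).
\]

Once the semimartingale property is known, the proofs of Proposition \ref{prop-key} and Lemma \ref{lem-bdry} use the hypothesis $\MV=\emptyset$ only to ensure that the path avoids $\bar\MV$. They therefore apply to $Z(\cdot\wedge\theta_m)$, with the submartingale $S^f(\cdot\wedge\theta_m)$ in place of $S^f$ and $\ind_{\{u\le\theta_m\}}\,du$ in place of $du$. Thus $[M^m](t)=\int_0^{t\wedge\theta_m}a(Z(u))\,du$, and $(Z,Y^m)$ has properties 2 and 3 of Definition \ref{def-sder} up to time $\theta_m$.

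For $k>m$, uniqueness of the decomposition gives $M^m=M^k(\cdot\wedge\theta_m)$. Hence, for each $t$,
\[
[M^k-M^m](t)=\int_{t\wedge\theta_m}^{t\wedge\theta_k}a(Z(u))\,du\longrightarrow0
\]
almost surely as $k,m\to\infty$. It follows that $M^m$ converges in probability, uniformly on bounded intervals, to a continuous local martingale $M$ with $M(\cdot\wedge\theta_m)=M^m$ and $[M](t)=\int_0^{t\wedge\tau}a(Z(u))\,du$.

The continuous process
\[
Y(t)\doteq Z(t\wedge\tau)-z-\int_0^{t\wedge\tau}b(Z(u))\,du-M(t)
\]
agrees with $Y^m$ up to time $\theta_m$. So \eqref{hull} holds for $s<t<\tau$, and by continuity also for $s<t=\tau<\infty$. Finally, define $W$ by \eqref{W}, with $\ind_{\{u\le\tau\}}\Pi(Z(u))$ in place of $\Pi(Z(u))$. The same computation shows that $W$ is a Brownian motion and that $M(t)=\int_0^{t\wedge\tau}\sigma(Z(u))\,dW(u)$.
\end{proof}

\end{document}
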